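\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\cvstable}{\xrightarrow[n\to\infty]{\text{stably}}}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{data}{Data}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Mixed normality of the maximum likelihood estimator\\
for skew Brownian motion:\\ an elementary proof}
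\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lejay and Mazzonetto proved that the maximum likelihood estimator (MLE) of the
parameter of a Skew Brownian Motion (SBM) observed at frequency $n$ converges
stably, at rate $n^{1/4}$, to a mixed normal law. We give a short,
self-contained proof of their theorem for every parameter in $(-1,1)$. The
likelihood ratio is a polynomial in the parameter. We show that at an imaginary
argument it converges weakly to $1$, and this yields the stable limit of the
score. The observed information is handled by one second moment bound. The
proof quotes no central limit theorem and no approximation theorem for the local
time. It needs neither the consistency of the MLE nor a series expansion.
\end{abstract}

Skew diffusions describe a particle that meets a partially permeable interface.
The basic example is the Skew Brownian Motion (SBM), whose excursions from $0$
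are positive with probability $(1+\theta)/2$; see \cite{harrison,walsh} and the
survey \cite{lejay_sbm}. When the process is sampled at frequency $n$ on a
bounded time interval, only about $\sqrt n$ observations are close enough to $0$
to say anything about $\theta$. One thus expects the rate $n^{1/4}$ for the
Maximum Likelihood Estimator (MLE) $\theta_n$, with a random limiting variance.

Lejay, Mordecki and Torres proved this for $\theta=0$ in \cite{lejay2014}, using
the limit theorems of Jacod \cite{jacod98}. In \cite{lejay2019}, they obtained
the consistency for a general $\theta$ and conjectured the rate. Lejay and
Mazzonetto \cite[Theorem~1]{lm23} then established that
\[
  n^{1/4}(\theta_n-\theta)\cvstable s(\theta)\frac{H}{\sqrt{L_T}},
\]
where $L$ is the local time at $0$ and $H$ is an independent standard Gaussian
variable. Their proof rests on three other articles. It uses the law of large
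numbers of \cite{lejay2019}, the functional central limit theorem of Mazzonetto
\cite{mazzonetto} for approximations of the local time, and the asymptotic
inversion theorem of \cite{lm22}. Most of the difficulty lies in
\cite{mazzonetto}, which adapts to singular diffusions the semigroup estimates
and martingale limit theorems used in \cite{jacod98}. Related results are in
\cite{anagnostakis,robert}.

In this article, we derive the same theorem directly from the transition density
of the SBM and the law of its local time. The main point is that the density is
affine in $\theta$. The likelihood ratio between $\theta+h$ and $\theta$ for
the $N$ observations is then a product $\prod_{j=1}^N(1+hk_j)$ with bounded
$k_j$, and the score is $\sum_j k_j$. Let $Z$ be a bounded function of $m$ of
the observations. Computing $\EE_{\theta+h}[Z]$ from the whole sample, and then
from these $m$ observations alone, gives
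\[
  \EE_\theta\Big[Z\prod_{j=1}^N(1+hk_j)\Big]
  =\EE_\theta\Big[Z\prod_{l=1}^m(1+h\kappa_l)\Big]
\]
with bounded $\kappa_l$. Both sides are polynomials in $h$, so we may take
$h=\ii un^{-1/4}$. Since $m$ is fixed, the product on the right tends to $1$,
and hence the product on the left tends weakly to $1$. Once the limit of
$n^{-1/2}\sum_jk_j^2$ is known, this one fact gives both the mixed normality of
the score and the stability of the convergence.

The other ingredients are classical, and we prove them in the form we need. The
product $\prod_j(1+\ii x_j)$ is the device of McLeish \cite{mcleish}. The passage
from its weak convergence to a stable limit is known from martingale limit
theory; see \cite{aldous} and \cite[Section~3.2]{hall}. There, the weak
convergence comes from a nesting condition on the filtrations, which fails for
high-frequency data. The identity above replaces that condition, and we know of
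no earlier use of it for this purpose. Comparing additive functionals in $L^2$
through their conditional means goes back to Dynkin \cite{dynkin}; see also
\cite{kartashov}, and \cite{altmeyer} for the use of heat kernel bounds. Our
bound on the product is the moment argument of Kac and Khas'minskii
\cite{fitzpitman}. Finally, the polynomial form of the likelihood and the
one-step approximation of the MLE already appear in \cite{lejay2014}, and we
justify the latter by Cram\'er's change-of-sign argument \cite{cramer}.

\bigskip

\textbf{Outline.} Section~\ref{sec:main} states the theorem and compares the MLE
with the score. Section~\ref{sec:score} states the limit of the score and of its
derivative. Section~\ref{sec:coef} identifies the limiting coefficient and gives
the two estimates we need. Section~\ref{sec:proofs} completes the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
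\section{Main results}
\label{sec:main}

For $\theta\in[-1,1]$, the SBM started at $x$ is the unique strong solution of
\[
  X_t=x+B_t+\theta L_t,\qquad t\geq0,
\]
where $B$ is a Brownian motion and $L$ is the symmetric local time of $X$ at $0$
\cite{harrison}. It is defined on a space $(\Omega,\cF,\PP_\theta)$, and
$(\cF_t)_{t\geq0}$ is the usual filtration of $B$. Let $\varphi_t$ be the density
of $\cN(0,t)$ and let $G\sim\cN(0,1)$. We use three standard facts about the SBM
\cite{harrison,lejay_sbm,walsh}.
\begin{enumerate}[label=(\alph*)]
\item The process $X$ is Markov and $L$ is an additive functional of $X$.
Moreover, $(\sqrt nX_{t/n})_{t\geq0}$ is a SBM with the same parameter and with
local time $(\sqrt nL_{t/n})_{t\geq0}$.
\item The transition density is
\begin{equation}\label{eq:density}
  p_\theta(t,x,y)=\varphi_t(x-y)+\theta\sgn(y)\varphi_t(|x|+|y|).
\end{equation}
\item By Tanaka's formula, $|X|-L$ is a Brownian motion started at $|x|$.
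Skorokhod's lemma and the reflection principle then give
\begin{equation}\label{eq:levy}
  L_t\eqlaw(\sqrt t\,|G|-|x|)^+.
\end{equation}
\end{enumerate}

\begin{data}
The true parameter is $\theta\in(-1,1)$, the horizon $T>0$ is fixed, and
$X_0=0$. For $n\geq1/T$, the sample is $(X_{j/n})_{0\leq j\leq N}$ with
$N:=\lfloor nT\rfloor$.
\end{data}

\begin{notation}
We write $\EE$ for $\EE_\theta$, and $\EE^x$ when the process starts at $x$
instead of~$0$. We set $K:=1/(1-|\theta|)$. The letter $C$ denotes a finite
constant that depends only on $\theta$ and may change from line to line.
\end{notation}

As in \cite{lm23}, let
\[
  k_\theta(x,y):=\partial_\theta\log p_\theta(1,x,y)
  =\frac{\sgn(y)\varphi_1(|x|+|y|)}{p_\theta(1,x,y)}
  =\frac{\sgn(y)}{\theta\sgn(y)+e^{2(xy)^+}}.
\]
Then $0<|k_\theta(x,y)|\leq K$ for $y\neq0$, and
$\partial_\theta k_\theta=-k_\theta^2$. As \eqref{eq:density} is affine in
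$\theta$,
\begin{equation}\label{eq:affine}
  p_{\theta+h}(t,x,y)=p_\theta(t,x,y)\big(1+hk_\theta(x/\sqrt t,y/\sqrt t)\big).
\end{equation}
The likelihood
$\Lambda_n(\vartheta):=\prod_{j=1}^Np_\vartheta(1/n,X_{(j-1)/n},X_{j/n})$
therefore satisfies
\begin{equation}\label{eq:ratio}
  \frac{\Lambda_n(\theta+h)}{\Lambda_n(\theta)}=\prod_{j=1}^N(1+hk_j),
  \qquad k_j:=k_\theta(\sqrt nX_{(j-1)/n},\sqrt nX_{j/n}).
\end{equation}
Almost surely no $k_j$ vanishes, so $\log\Lambda_n$ is strictly concave on
$(-1,1)$. Hence $\Lambda_n$ has a unique maximizer $\theta_n$ in $[-1,1]$, which
is the MLE.

\subsection{Asymptotic mixed normality of the MLE}

\begin{definition}[Stable convergence, see \cite{aldous}]
Random vectors $U_n$ on $(\Omega,\cF,\PP_\theta)$ converge \emph{stably} to a
vector $U$, defined on an extension of this space, if $(U_n,Y)$ converges in law
to $(U,Y)$ for every real random variable $Y$ on $(\Omega,\cF)$.
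\end{definition}

With this definition, Slutsky's lemma and the continuous mapping theorem apply
directly to stable convergence. Set $\mu_\theta(x):=1+\theta\sgn(x)$ and
\[
  I:=\iint_{\RR^2}\mu_\theta(x)p_\theta(1,x,y)k_\theta(x,y)^2\vd x\vd y,
  \qquad s(\theta):=I^{-1/2}.
\]
Lemma~\ref{lem:coef} below shows that $0<I<\infty$. Since
$k_\theta^2=-\partial_\theta k_\theta$, the constant $s(\theta)$ is the one of
\cite{lm23}. Note also that $L_T>0$ almost surely, by \eqref{eq:levy}.

\begin{theorem}[{Lejay and Mazzonetto \cite[Theorem~1]{lm23}}]\label{thm:main}
For every $\theta\in(-1,1)$ and $T>0$, under $\PP_\theta$,
\[
  n^{1/4}(\theta_n-\theta)\cvstable s(\theta)\frac{H}{\sqrt{L_T}},
\]
where $H\sim\cN(0,1)$ is independent of $\cF$.
\end{theorem}

The proof is given in Section~\ref{sec:proof:main}.

\subsection{First-order expansion for the MLE}

The next bound holds path by path. It compares the MLE with one Newton step from
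the true parameter.

\begin{proposition}\label{prop:newton}
Let $r_n:=\sum_{j=1}^Nk_j\big/\sum_{j=1}^Nk_j^2$. If $|r_n|\leq1/(8K)$, then
\[
  |\theta_n-\theta-r_n|\leq8Kr_n^2.
\]
\end{proposition}

\begin{proof}
Let $|h|\leq1/(2K)$, so that $|\theta+h|<1$ and $|1+hk_j|\geq1/2$. By
\eqref{eq:ratio},
\[
  \partial_h\log\Lambda_n(\theta+h)=\sum_{j=1}^N\frac{k_j}{1+hk_j}
  =\sum_{j=1}^N\Big(k_j-hk_j^2+\frac{h^2k_j^3}{1+hk_j}\Big).
\]
After division by $\sum_jk_j^2$, this equals $r_n-h+\varepsilon(h)$ with
$|\varepsilon(h)|\leq2K|h|^2$. The points $h_\pm:=r_n\pm8Kr_n^2$ satisfy
$|h_\pm|\leq2|r_n|\leq1/(4K)$, so $|\varepsilon(h_\pm)|\leq8Kr_n^2$. The
derivative is thus nonnegative at $h_-$ and nonpositive at $h_+$. It vanishes in
$[h_-,h_+]$, and by concavity its zero is $\theta_n-\theta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic behavior of the score and its derivative}
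\label{sec:score}

We consider the normalized score, the normalized observed information, and the
polynomial \eqref{eq:ratio} at an imaginary point. For $u\in\RR$, set
\[
  S_n:=\frac1{n^{1/4}}\sum_{j=1}^Nk_j,\qquad
  Q_n:=\frac1{n^{1/2}}\sum_{j=1}^Nk_j^2,\qquad
  R_n(u):=\prod_{j=1}^N\Big(1+\frac{\ii uk_j}{n^{1/4}}\Big).
\]

\begin{proposition}\label{prop:score}
Let $V:=IL_T$. Under $\PP_\theta$, as $n\to\infty$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Q_n\to V$ in probability.
\item For each $u\in\RR$, the sequence $R_n(u)$ is bounded in $L^2$, and
$\EE[ZR_n(u)]\to\EE[Z]$ for every complex $Z\in L^2(\Omega,\cF,\PP_\theta)$.
\item $(S_n,Q_n)\to(\sqrt VH,V)$ stably, where $H\sim\cN(0,1)$ is independent
of~$\cF$.
\end{enumerate}
\end{proposition}

\paragraph*{Statistical implications.}
For a fixed real $u$, Taylor's formula in \eqref{eq:ratio} gives
\[
  \log\frac{\Lambda_n(\theta+un^{-1/4})}{\Lambda_n(\theta)}
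  =uS_n-\frac{u^2}2Q_n+O(n^{-1/4}Q_n).
\]
Together with (iii), this is the local asymptotic mixed normality of the model,
noted in \cite{lejay2014} for $\theta=0$. Item (iii) also gives the $\chi^2_1$
limit of the test statistic $S_n^2/Q_n$, as in \cite{lm23}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limiting coefficient}
\label{sec:coef}

The coefficient $I$ is the constant for which the one-step difference
\[
  D:=k_\theta(X_0,X_1)^2-IL_1
\]
is centered when the starting point is integrated against $\mu_\theta$.

\begin{lemma}\label{lem:coef}
We have $0<I<\infty$. The functions
\[
  a(x):=\EE^x\big[k_\theta(X_0,X_1)^2+|D|+D^2\big]
  \quad\text{and}\quad b(x):=\EE^x[D]
\]
satisfy $|b(x)|\leq a(x)\leq Ce^{-|x|}$ and $\int_\RR b(x)\mu_\theta(x)\vd x=0$.
\end{lemma}

\begin{proof}
Since $k_\theta(x,y)^2p_\theta(1,x,y)\leq K\varphi_1(|x|+|y|)$,
\[
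  0<\EE^x[k_\theta(X_0,X_1)^2]\leq K\,\PP(|G|>|x|)\leq Ce^{-|x|}.
\]
The integral of this function against $\mu_\theta$ is $I$, so $0<I<\infty$. By
\eqref{eq:levy} and the inequality $v+v^2\leq2e^v$ for $v\geq0$,
\[
  \EE^x[L_1+L_1^2]\leq2\,\EE[e^{|G|-|x|}]\leq Ce^{-|x|}.
\]
As $k_\theta$ is bounded, $|D|+D^2\leq C(k_\theta(X_0,X_1)^2+L_1+L_1^2)$, which
gives the bound on~$a$. Finally, $x\mapsto\EE^x[L_1]$ is even and $\mu_\theta-1$
is odd. Hence
\[
  \int_\RR\EE^x[L_1]\mu_\theta(x)\vd x=\EE\int_\RR(|G|-|x|)^+\vd x=\EE[G^2]=1,
\]
and $\int_\RR b(x)\mu_\theta(x)\vd x=I-I=0$.
\end{proof}

For the $j$-th step of the sample, set
$D_j:=k_j^2-I\sqrt n\,(L_{j/n}-L_{(j-1)/n})$.

\begin{lemma}\label{lem:decay}
For all $n$ and all integers $j\geq0$ and $d\geq1$ with $j+d\leq N$,
\begin{align}
  \EE\big[k_{j+d}^2+|D_{j+d}|+D_{j+d}^2\bigm|\cF_{j/n}\big]&\leq\frac C{\sqrt d},
  \label{eq:size}\\
  \big|\EE[D_{j+d}\mid\cF_{j/n}]\big|&\leq\frac Cd.
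  \label{eq:cancel}
\end{align}
\end{lemma}

\begin{proof}
By scaling and the Markov property, the two conditional expectations are
$\EE^x[a(X_t)]$ and $\EE^x[b(X_t)]$, where $t=d-1$ and $x=\sqrt nX_{j/n}$. As $a$
and $b$ are bounded, we may assume that $d\geq2$, so that $t\geq d/2$.

The function $\varphi_t$ is even, with $\varphi_t\leq1/(2\sqrt t)$ and
$|\varphi_t'|\leq1/(2t)$. Thus \eqref{eq:density} gives
\[
  p_\theta(t,x,y)\leq\frac1{\sqrt t}
  \qquad\text{and}\qquad
  |p_\theta(t,x,y)-\varphi_t(x)\mu_\theta(y)|\leq\frac{|y|}t.
\]
The first inequality yields $\EE^x[a(X_t)]\leq t^{-1/2}\int_\RR a(y)\vd y$, which
proves \eqref{eq:size}. The second one, with
$\int_\RR b(y)\mu_\theta(y)\vd y=0$, yields
$|\EE^x[b(X_t)]|\leq t^{-1}\int_\RR|yb(y)|\vd y$, which proves \eqref{eq:cancel}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the asymptotic results}
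\label{sec:proofs}

We prove the three items of Proposition~\ref{prop:score} in order, and then
Theorem~\ref{thm:main}.

\subsection{Item (i): the observed information}

By Lemma~\ref{lem:decay}, $\EE[D_j^2]\leq C/\sqrt j$ and
$|\EE[D_jD_{j+d}]|\leq C\,\EE|D_j|/d\leq C/(d\sqrt j)$. Since
$Q_n-IL_{N/n}=n^{-1/2}\sum_{j=1}^ND_j$, expanding the square gives
\[
  \EE\big[(Q_n-IL_{N/n})^2\big]
  \leq\frac Cn\sum_{j=1}^N\frac1{\sqrt j}\Big(1+\sum_{d=1}^N\frac1d\Big)
  \leq C\,\frac{\sqrt N(1+\log N)}n\longrightarrow0.
\]
As $L$ is continuous, $L_{N/n}\to L_T$, and (i) follows.\qed

\subsection{Item (ii): the likelihood ratio at an imaginary point}

\emph{Boundedness.} Expand the product
$|R_n(u)|^2=\prod_{j=1}^N(1+u^2k_j^2/\sqrt n)$. Its terms are indexed by the
sequences $0=j_0<j_1<\dots<j_m\leq N$ with $m\geq0$. The gaps $d_l:=j_l-j_{l-1}$
have sum at most $nT$. Successive conditioning and \eqref{eq:size} thus give, for
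any $\lambda>0$,
\[
  \EE[k_{j_1}^2\cdots k_{j_m}^2]\leq\prod_{l=1}^m\frac C{\sqrt{d_l}}
  \leq e^{\lambda T}\prod_{l=1}^m\frac{Ce^{-\lambda d_l/n}}{\sqrt{d_l}}.
\]
Moreover,
$\sum_{d\geq1}d^{-1/2}e^{-\lambda d/n}
\leq\int_0^\infty t^{-1/2}e^{-\lambda t/n}\vd t=\sqrt{\pi n/\lambda}$.
Summing over the gaps, we get
\[
  \EE|R_n(u)|^2\leq e^{\lambda T}\sum_{m\geq0}\big(Cu^2\sqrt{\pi/\lambda}\,\big)^m.
\]
This bound does not depend on $n$, and it is finite when $\lambda$ is large
enough.

\medskip\noindent
\emph{Weak convergence.} First let $Z=f(X_{s_1},\dots,X_{s_m})$, where $f$ is
bounded and continuous and $0=s_0<s_1<\dots<s_m\leq T$. Set
$t_l:=\lfloor ns_l\rfloor/n$ and $Z_n:=f(X_{t_1},\dots,X_{t_m})$. The $t_l$ are
observation times, and they are distinct for large $n$. By continuity of the
paths, $Z_n\to Z$ in $L^2$.

Let $h$ be real with $|\theta+h|<1$. The law of the whole sample under
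$\PP_{\theta+h}$ has the density \eqref{eq:ratio} with respect to its law under
$\PP_\theta$. By \eqref{eq:affine}, the corresponding density for the subsample
$(X_{t_1},\dots,X_{t_m})$ is $\prod_{l=1}^m(1+h\kappa_l)$, where
\[
  \kappa_l:=k_\theta\Big(\frac{X_{t_{l-1}}}{\sqrt{t_l-t_{l-1}}},
  \frac{X_{t_l}}{\sqrt{t_l-t_{l-1}}}\Big)\in[-K,K].
\]
Either density may be used to compute $\EE_{\theta+h}[Z_n]$. Therefore
\begin{equation}\label{eq:key}
  \EE\Big[Z_n\prod_{j=1}^N(1+hk_j)\Big]=\EE\Big[Z_n\prod_{l=1}^m(1+h\kappa_l)\Big].
\end{equation}
Both sides are polynomials in $h$ and they agree on an interval, so
\eqref{eq:key} holds for every complex $h$. Take $h=\ii un^{-1/4}$. As $m$ is
fixed, the product on the right tends to $1$ uniformly on $\Omega$. Hence
$\EE[Z_nR_n(u)]\to\EE[Z]$. Since $R_n(u)$ is bounded in $L^2$, it follows that
$\EE[ZR_n(u)]\to\EE[Z]$.

Such variables $Z$ are dense in $L^2(\sigma(X_t:t\leq T))$, and the $L^2$ bound
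extends the convergence to this whole space. For a general $Z\in L^2(\cF)$,
replace $Z$ by its conditional expectation given $\sigma(X_t:t\leq T)$. This
changes neither $\EE[ZR_n(u)]$ nor $\EE[Z]$.\qed

\subsection{Item (iii): the stable limit of the score}

For real $x$, let $\rho(x):=\log(1+\ii x)-\ii x-x^2/2$, with the principal
logarithm. Then $\rho(0)=0$ and $\rho'(x)=-\ii x^2/(1+\ii x)$, so
$|\rho(x)|\leq|x|^3$. Consequently,
\[
  R_n(u)=\exp\Big(\ii uS_n+\frac{u^2}2Q_n+\rho_n\Big)
  \quad\text{with}\quad|\rho_n|\leq K|u|^3n^{-1/4}Q_n.
\]
By (i), the difference
\[
  e^{-u^2V/2}R_n(u)-e^{\ii uS_n}=e^{\ii uS_n}\big(e^{u^2(Q_n-V)/2+\rho_n}-1\big)
\]
tends to $0$ in probability. By (ii), it is bounded in $L^2$, so it tends to $0$
in $L^1$. Using (ii) again, we obtain for every bounded complex $Z$
\[
  \EE[Ze^{\ii uS_n}]=\EE[Ze^{-u^2V/2}R_n(u)]+o(1)
  \longrightarrow\EE[Ze^{-u^2V/2}]=\EE[Ze^{\ii u\sqrt VH}].
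\]
Choose $Z=e^{\ii(vV+wY)}$, where $v,w\in\RR$ and $Y$ is any real random variable
on $(\Omega,\cF)$. L\'evy's continuity theorem shows that $(S_n,V,Y)$ converges
in law to $(\sqrt VH,V,Y)$. By (i), so does $(S_n,Q_n,Y)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof:main}

Since $V>0$ almost surely, (iii) and the continuous mapping theorem give
\[
  n^{1/4}r_n=\frac{S_n}{Q_n}\cvstable\frac H{\sqrt V}=s(\theta)\frac H{\sqrt{L_T}}.
\]
In particular, $r_n$ and $n^{1/4}r_n^2$ tend to $0$ in probability. By
Proposition~\ref{prop:newton}, so does $n^{1/4}(\theta_n-\theta-r_n)$. Slutsky's
lemma completes the proof.\qed

\begin{remark}
Theorem~\ref{thm:main} does not require the fluctuations of $Q_n$ around $V$, nor
those of the higher derivatives of the score, and we have not studied them. The
finer results of \cite{lm23} on these fluctuations still rest on
\cite{jacod98,mazzonetto}.
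\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
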